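\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\bo}{\mathrm{bot}}
\newcommand{\ee}{\mathbf{e}}

\title{Structure of Shalika and linear periods of $GL_m(F)$ in $\ell$-adic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field and $\ell\neq p$ a prime. In this article, we determine the Shalika periods and the linear periods of the universal $\ell$-adic family of generic representations of $GL_m(F)$. For the Shalika subgroup of $GL_{2n}(F)$, and for $GL_{n+1}(F)\times GL_n(F)$ in $GL_{2n+1}(F)$, the coinvariants of this family form the ring of invariant functions on the moduli space of $Sp_{2n}$-valued Langlands parameters. For $GL_n(F)\times GL_n(F)$ one obtains the same ring with the root number adjoined. No banality condition is imposed, and either prime may be $2$. As applications, we prove uniqueness of Shalika models for generic $\ell$-modular representations, bound their linear periods by two, and relate multiplicity two to congruences between representations of opposite root numbers.
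\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

\subsubsection{}
Let $F$ be a finite extension of $\mathbb{Q}_p$ with residue field of order $q$, and put $G_m=GL_m(F)$. Let $V$ be a smooth representation of $G_m$ over a commutative ring $A$, let $H$ be a closed subgroup, and let $\chi:H\to A^\times$ be a smooth character. The $(H,\chi)$-equivariant linear forms on $V$ are called periods. They factor through the module of coinvariants $V_{H,\chi}$, which we call the \emph{period module}. Its formation commutes with base change. So if $V$ is viewed as a family of representations over $\Spec A$, this one module records the periods of all members of the family, including those of positive characteristic.

\subsubsection{}
Two basic examples are Shalika periods and linear periods, the latter being periods for a maximal Levi subgroup. For irreducible complex representations, Jacquet and Rallis \cite{JR} proved that both are unique up to a scalar, and Chen and Sun \cite{CS} treated twists by characters. The generic complex representations carrying such periods were classified by Matringe \cite{Ma3,Ma4}; see also \cite{ALMSY}.

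\subsubsection{}
Much less is known over other rings. S\'echerre and Venketasubramanian \cite{SV} found that uniqueness of linear periods fails in characteristic $\ell\neq p$, already for $G_2$. Cui, Lanard and Lu \cite{CLL} proved a lifting theorem for distinguished supercuspidal $\ell$-modular representations. For a different period, attached to a Galois involution, Kurinczuk, Matringe and S\'echerre \cite{KMS} classified the distinguished cuspidal $\ell$-modular representations. For families in characteristic zero, Cai and Fan studied the meromorphy of canonical periods \cite{CF1} and the semicontinuity of multiplicities \cite{CF2}.

\subsubsection{}
The natural families of generic representations are the co-Whittaker modules of \cite{EH,H2}. Helm showed that they all come from a universal one, the integral Gelfand--Graev representation. By the local Langlands correspondence in families of Helm and Moss \cite{H3,HM}, its base ring is the ring of invariant functions on $GL_m$-valued Langlands parameters. One may ask for a relative form of this theorem: \emph{what is the period module of the universal family, in terms of Langlands parameters?} Relative Langlands duality \cite{BZSV}, a $p$-adic form of which is conjectured in \cite{TL}, suggests that the Shalika period module should consist of the invariant functions on $Sp_{2n}$-valued parameters. To our knowledge, it was not known even that a co-Whittaker module over a field has at most one Shalika period.

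\subsubsection{}
We answer this question for Shalika periods and for all linear periods, integrally and for every $\ell\neq p$.

\subsection{Summary of main results}

\subsubsection{}
Let $k=\overline{\mathbb{F}}_\ell$, and let $\OO$ be the ring of integers of a finite extension of $W(k)[1/\ell]$ containing a fixed square root of $q$. Let $\K$ be an algebraic closure of the fraction field of $\OO$. We identify $\K$ with $\mathbb{C}$ in such a way that $\sqrt q>0$. Fix a non-trivial smooth character $\psi:F\to\OO^\times$. It gives the character $u\mapsto\psi(\sum u_{i,i+1})$ of the upper unitriangular group $U_m$, which is also denoted by $\psi$.

Let $A$ be a Noetherian $\OO$-algebra. A smooth $A[G_m]$-module $V$ is \emph{degenerate} if $V_{U_m,\psi}=0$. It is \emph{co-Whittaker} if it is admissible, $V_{U_m,\psi}\simeq A$, and $V$ has no non-zero degenerate quotient. Irreducible generic representations over $k$ or $\K$ are co-Whittaker.

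\subsubsection{}
For $a\in G_n$ and an $n\times n$ matrix $x$ over $F$, let $s(a,x)\in G_{2n}$ be the matrix whose $(i,j)$-th $2\times2$ block is $\left(\begin{smallmatrix}a_{ij}&x_{ij}\\0&a_{ij}\end{smallmatrix}\right)$. A fixed permutation conjugates $s(a,x)$ to $\left(\begin{smallmatrix}a&x\\0&a\end{smallmatrix}\right)$. These matrices form the Shalika subgroup $S_{2n}$. For a smooth character $\eta:F^\times\to A^\times$, put
\[
\Theta_\eta(s(a,x))=\eta(\det a)\,\psi(\operatorname{tr}(a^{-1}x)),\qquad \Theta=\Theta_1 .
\]
Our first result bounds the number of generators of a period module.

\begin{theorem}\label{thmA}
Let $A$ be a Noetherian $\OO$-algebra and $V$ a co-Whittaker $A[G_m]$-module.
\begin{enumerate}
\item If $m=2n$, then $V_{S_{2n},\Theta_\eta}$ is a cyclic $A$-module for every $\eta$.
\item Let $H=G_a\times G_b$ with $a+b=m$ and $a\geq b\geq1$, and let $\chi:H\to A^\times$ be any smooth character. Then $V_{H,\chi}$ is generated by two elements if $a=b$, is cyclic if $a=b+1$, and is zero if $a\geq b+2$.
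\end{enumerate}
\end{theorem}

In particular, a generic irreducible $\ell$-modular representation of $G_{2n}$ has at most one Shalika model for each $\eta$, and at most two independent linear periods for each $\chi$. The number two cannot be lowered (Section \ref{example}).

\subsubsection{}
Fix an open subgroup $J$ of the wild inertia group which is normal in the Weil group $W_F$. Let $Z_m^J$ and $B^J$ be the $\OO$-algebras of invariant functions on the moduli spaces of parameters trivial on $J$, with values in $GL_m$ and $Sp_{2n}$ respectively (Section \ref{parameters}). Then $B^J$ is a quotient of $Z_{2n}^J$. It is also a quotient of $Z_{2n+1}^J$, by means of $\phi\mapsto\phi\oplus1$. Let $\W_m^J$ be the universal co-Whittaker module over $Z_m^J$.

Let $\Pi^J$ be the set of irreducible generic $\K$-representations of $G_{2n}$ whose Langlands parameter is symplectic and trivial on $J$. We shall see that $B^J$ embeds in the ring of functions on $\Pi^J$. The root number $\varepsilon(\pi)=\varepsilon(\frac12,\pi,\psi)=\pm1$ is another function on this set, and we put $B^J[\varepsilon]=B^J+B^J\varepsilon$. The following is our main theorem.

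\begin{theorem}\label{thmB}
For all $n\geq 1$ and all $J$, there are isomorphisms
\[
(\W_{2n}^J)_{S_{2n},\Theta}\simeq B^J,\qquad
(\W_{2n+1}^J)_{G_{n+1}\times G_n}\simeq B^J,\qquad
(\W_{2n}^J)_{G_n\times G_n}\simeq B^J[\varepsilon]
\]
of modules over $Z_{2n}^J$, $Z_{2n+1}^J$ and $Z_{2n}^J$ respectively.
\end{theorem}

\subsubsection{}
We give three applications. A semisimple representation $\phi:W_F/J\to GL_m(k)$ is a $k$-point of $Z_m^J$. Let $\W(\phi)$ be the fibre of $\W_m^J$ at this point. Its unique irreducible quotient is the generic representation with semisimple parameter $\phi$.

\begin{theorem}\label{thmC}
Let $\phi:W_F/J\to GL_{2n}(k)$ be semisimple. Consider the spaces
\[
\Hom_{S_{2n}}(\W(\phi),\Theta),\qquad \Hom_{G_{n+1}\times G_n}(\W(\phi\oplus1),k),\qquad \Hom_{G_n\times G_n}(\W(\phi),k).
\]
\begin{enumerate}
\item Each of them is non-zero if and only if $\phi$ is symplectic, and the first two then have dimension one.
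\item If $\ell$ is odd, the dimension of the third is the number of values taken by $\varepsilon$ on the set of those $\pi\in\Pi^J$ whose semisimple parameter lifts $\phi$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corD}
For a supercuspidal $k$-representation $\pi$ of $G_{2n}$, the following are equivalent:
\begin{enumerate}
\item $\Hom_{S_{2n}}(\pi,\Theta)\neq0$;
\item $\Hom_{G_n\times G_n}(\pi,k)\neq0$;
\item the parameter of $\pi$ is symplectic;
\item $\pi$ is the reduction of an integral supercuspidal $\K$-representation with a non-zero $(S_{2n},\Theta)$-period.
\end{enumerate}
\end{corollary}

For odd $\ell$, the existence of a distinguished lift under condition (2) is due to \cite{CLL}.

\begin{corollary}\label{corE}
Let $V$ be co-Whittaker over a reduced Noetherian $\OO$-algebra $A$. Let $(H,\chi)$ be $(S_{2n},\Theta_\eta)$, or $G_{n+1}\times G_n$ with any smooth character. Suppose that the fibres of $V$ have a non-zero period on a dense subset of $\Spec A$. Then there is a period $V\to A$ whose specialization at \emph{every} prime of $A$ is non-zero and spans the space of periods of the fibre.
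\end{corollary}

\subsection{Outline of the article}
Section \ref{prelim} fixes notation and states the results that we quote. Section \ref{orbits} contains the orbit calculation for the mirabolic subgroup. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{structure}, and the applications in Section \ref{applications}.

\subsection{A few remarks}

\subsubsection{}
Restriction to the mirabolic subgroup filters a period module, with one piece for each Bernstein--Zelevinsky derivative. This goes back to the unfolding of Jacquet and Shalika \cite{JS}, and the local form that we use is due to Matringe \cite{Ma1,Ma2}. Over $\mathbb{C}$, one usually discards the lower derivatives by looking at real parts of exponents. That is impossible modulo $\ell$, and in a universal family every exponent occurs.

\subsubsection{}
Instead, we move the mirabolic subgroup. Each non-zero vector $e\in F^m$ defines a submodule $V[e]$ of $V$, namely the bottom piece of the filtration for the stabilizer of $e$. The main new point is Proposition \ref{key}: the submodule attached to the $d$-th basis vector maps \emph{onto} the derivative of order $m-d+1$. This rests on the fact that, in families, a direct summand of a parameter is determined by the whole parameter and the complementary summand. The period module is therefore spanned by the images of the $V[e_d]$, and the basis vectors that matter lie in only one or two $H$-orbits. The use of a mirabolic subgroup together with its transpose appears, for a different purpose, in the work of Chan and Savin \cite{ChS}.

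\subsubsection{}
We neither use nor prove the categorical conjectures of \cite{BZSV,TL}. Also, when $\W(\phi)$ is reducible, we do not decide whether its periods descend to its irreducible quotient. For that quotient, Theorem \ref{thmC} gives an upper bound.

\section{Notations and Preliminaries}\label{prelim}

\subsection{Notations}
All representations are smooth, with coefficients in an $\OO$-algebra $A$, and $\ind$ is unnormalized compact induction. We drop a trivial character from the notation for coinvariants, and write $V(H)$ for the kernel of $V\to V_H$. Since $p\in\OO^\times$, closed subgroups of $G_m$ have $\OO$-valued Haar measures for which open pro-$p$ subgroups have unit volume. Twisted coinvariants under a unipotent group are exact, and hence preserve $\OO$-torsion freeness. Note that $1-\zeta\in\OO^\times$ for every $p$-power root of unity $\zeta\neq1$.

Let $e_1,\dots,e_m$ be the standard basis of $F^m$. For $d\leq m$, we embed $G_d$ in the upper left corner of $G_m$. Let $P_d\subset G_d$ consist of the matrices with last row $(0,\dots,0,1)$. Its unipotent radical $X_d$ is identified with the space of column vectors $F^{d-1}$. Let $Q_m$ be the stabilizer of $e_1$ in $G_m$. If $w$ is the antidiagonal permutation matrix, the involution $\theta(g)=w\,{}^tg^{-1}w$ exchanges $P_m$ and $Q_m$. It preserves $U_m$ and $S_{2n}$, and it inverts the characters $\psi$ and $\Theta_\eta$.

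\subsection{Derivatives}\label{derivatives}
We recall the theory of \cite[\S5]{BZ1} and \cite[\S3]{BZ2}, which holds over $\OO$-algebras by \cite[\S3.1]{EH}.

\subsubsection{}
Let $d\geq2$, and write $\psi$ also for the character $g\mapsto\psi(g_{d-1,d})$ of $P_{d-1}X_d$. For a $P_d$-module $Y$, put $Y^-=Y_{X_d,\psi}$. This is a $P_{d-1}$-module. Sending $v$ to the function whose value at $g$ is the class of $gv$ gives an isomorphism
\begin{equation}\label{BZiso}
Y(X_d)\simeq\ind_{P_{d-1}X_d}^{P_d}(Y^-\otimes\psi).
\end{equation}

\subsubsection{}
For a $P_m$-module $Y$, put
\[
Y_m=Y,\qquad Y_{d-1}=Y_d^-,\qquad D_d(Y)=(Y_d)_{X_d}.
\]
Thus $D_d(Y)$ is the unnormalized derivative of order $m-d+1$, and $D_1(Y)=Y_{U_m,\psi}$. The functors $D_1,\dots,D_m$ are exact, and a module killed by all of them is zero. There is a largest submodule $Y^\bo$ of $Y$ killed by $D_2,\dots,D_m$. It satisfies, naturally in $Y$,
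\begin{equation}\label{bottom}
Y^\bo\simeq\ind_{U_m}^{P_m}(\psi)\otimes_\OO Y_{U_m,\psi},\qquad (Y^\bo)_{U_m,\psi}=Y_{U_m,\psi}.
\end{equation}

Let $N_j$, for $1\le j<m$, be the unipotent radical of the standard parabolic subgroup of type $(j,m-j)$. A module $Y$ is killed by $D_2,\dots,D_m$ if and only if all the $Y_{N_j}$ vanish. Indeed, $D_{j+1}(Y)$ is a quotient of $Y_{N_j}$, and the derivatives of $Y_{N_j}$ as a $P_{m-j}$-module are quotients of the $D_d(Y)$ with $d>j$.

\subsection{Co-Whittaker modules}
Let $Z_m$ be the centre of the category of smooth $\OO[G_m]$-modules. This category is the product of the blocks cut out by the primitive idempotents $\ee$ of $Z_m$ \cite{H1}. Put $\W_m=\ind_{U_m}^{G_m}\psi$. The results of Helm and of Helm--Moss quoted below are stated over $W(k)$, and extend to $\OO$ by finite flat base change.

\begin{theorem}[{\cite[Theorem 6.3]{H2}}]\label{Helm}
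The module $\ee\W_m$ is co-Whittaker over $\ee Z_m$. If $V$ is a co-Whittaker module over a Noetherian $\OO$-algebra $A$, lying in the block of $\ee$, then $\ee Z_m$ acts on $V$ through a homomorphism $\ee Z_m\to A$, and $V$ is a quotient of $\ee\W_m\otimes_{\ee Z_m}A$.
\end{theorem}

We call a module \emph{$\W$-generated} if, as an $\OO[G_m]$-module, it is a sum of homomorphic images of $\W_m$. By Theorem \ref{Helm}, co-Whittaker modules are $\W$-generated.

\subsection{Langlands parameters}\label{parameters}

\subsubsection{}
Let $\Gamma\subset W_F$ be the subgroup generated by wild inertia, a Frobenius element and a lift of a topological generator of tame inertia. For $\widehat G=GL_m$ or $Sp_{2n}$, the homomorphisms $\Gamma/J\to\widehat G$ form an affine $\OO$-scheme of finite type. Its ring of conjugation-invariant functions is $Z_m^J$ in the first case and $B^J$ in the second. For $\gamma\in\Gamma$, the coefficients of
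\[
c_\gamma(T):\phi\longmapsto\det(1-T\phi(\gamma))
\]
belong to this ring. We use the following facts.

\begin{theorem}\label{LLIF}\leavevmode
\begin{enumerate}
\item The algebras $Z_m^J$ and $B^J$ are finitely generated and flat over $\OO$, and are reduced after tensoring with $\K$. For $R=k$ or $\K$, the $R$-points of $Z_m^J$ are the isomorphism classes of smooth semisimple representations $W_F/J\to GL_m(R)$.
\item Both algebras are generated over $\OO$ by the coefficients of the $c_\gamma(T)$.
\item The ring $Z_m^J$ is a direct factor of $Z_m$, corresponding to finitely many blocks, and every block occurs for some $J$. An element $z\in Z_m^J$ acts by $z(\phi_\pi)$ on an irreducible representation $\pi$ in these blocks, over $k$ or $\K$, where $\phi_\pi$ is the semisimple parameter of $\pi$.
\end{enumerate}
\end{theorem}

Statement (1) is in \cite{DHKM1}. For (2), note that $\pi_1(\widehat G)$ is torsion free. So by \cite[Theorem VIII.3.6]{FS}, the algebra is generated by pullbacks of invariant functions on the schemes $\widehat G^r$, for every $\ell\neq p$. The latter are generated over $\mathbb{Z}$ by coefficients of characteristic polynomials of words. This is proved in \cite{Do} for $GL_m$, and in \cite{MQ}, following Zubkov, for $Sp_{2n}$. Statement (3) is the theorem of Helm and Moss \cite{H3,HM}; see \cite{DHKM2} for this formulation. Over $k$, the parameter $\phi_\pi$ is that of Vign\'eras \cite{Vi}, and it determines the supercuspidal support of $\pi$.

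\subsubsection{}\label{points}
We let $\W_m^J$ be the summand of $\W_m$ belonging to $Z_m^J$. By (2), restriction $Z_{2n}^J\to B^J$ is onto. So is the map $Z_{2n+1}^J\to B^J$, which sends $c_\gamma(T)$ to $(1-T)c_\gamma(T)$. For $R=k$ or $\K$, every $R$-point of $B^J$ comes from a homomorphism $\Gamma/J\to Sp_{2n}(R)$, and the semisimplification of a symplectic representation is symplectic. Hence the $R$-points of $B^J$ are exactly the symplectic $R$-points of $Z_{2n}^J$.

We say that a $\K$-point $\tilde\phi$ \emph{lifts} a $k$-point $\phi$ if $z(\tilde\phi)$ is integral over $\OO$ and reduces to $z(\phi)$ for every $z$.

\subsection{Complex representations}
We need the following known results.

\begin{theorem}\label{complex}
Let $\pi$ be an irreducible generic complex representation of $G_m$.
\begin{enumerate}
\item If $m=2n$, each of $\pi_{S_{2n},\Theta}$ and $\pi_{G_n\times G_n}$ is non-zero if and only if the Langlands parameter of $\pi$ is symplectic.
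\item If $m=2n+1$, then $\pi_{G_{n+1}\times G_n}\neq0$ if and only if the Langlands parameter of $\pi$ is the sum of a symplectic parameter and the trivial character.
\item If $m=2n$, an element $\tau\in G_{2n}$ which exchanges the two factors of $G_n\times G_n$ acts on $\pi_{G_n\times G_n}$ by $\varepsilon(\pi)$.
\end{enumerate}
\end{theorem}

For (1) and (2), see \cite{Ma3,Ma4} and \cite[\S3]{ALMSY}. Statement (3), which goes back to Lapid and Mao, is \cite[Theorem 1.1]{ALMSY}.

\section{Mirabolic orbits and Applications}\label{orbits}
In this section we pass from $P_d$ to $P_{d-1}$ by Mackey theory. Over $\mathbb{C}$, the exact sequence \eqref{step} and the subgroups in Section \ref{subgroups} are those of \cite{Ma1,Ma2}. We also need to follow a submodule through the calculation.

\subsection{The relevant orbit}

\subsubsection{}
Let $d\geq2$. For $g\in P_d$, let $y(g)$ be the row vector formed by the first $d-1$ entries of the $(d-1)$-th row of $g$. This identifies $P_{d-1}X_d\backslash P_d$ with the set of non-zero row vectors. On the right side of \eqref{BZiso}, an element $x\in X_d$ acts as multiplication by the function $y\mapsto\psi(yx)$.

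Let $C\subset P_d$ be an algebraic subgroup and $\chi:C\to A^\times$ a smooth character. Put
\[
\Omega_C=\{y\neq0:\ \psi(yx)=\psi(x_{d-1})\text{ for all }x\in C\cap X_d\}.
\]
This closed set contains $y(1)$. We call $(C,\chi)$ \emph{transitive} if $\chi=\psi$ on $C\cap X_d$ and $\Omega_C=y(C)$.

\subsubsection{}
Suppose that $(C,\chi)$ is transitive. Put $C'=C\cap P_{d-1}X_d$, and let $C^-$ be the image of $C'$ in $P_{d-1}$. For any $C'$-module $\sigma$, integration over $C'\backslash C$ gives an isomorphism
\begin{equation}\label{frob}
(\ind_{C'}^C\sigma)_{C,\chi}\simeq\sigma_{C',\chi\delta}.
\end{equation}
Here $\delta$ is a quotient of modulus characters, so it has values in $p^{\mathbb{Z}}$ and is trivial on unipotent elements. The character $\chi\delta\psi^{-1}$ of $C'$ is trivial on $C\cap X_d$, and hence descends to a character $\chi^-$ of $C^-$.

\begin{lemma}\label{onestep}
Let $(C,\chi)$ be transitive. For every $A[P_d]$-module $Y$, there is a natural exact sequence
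\begin{equation}\label{step}
(Y^-)_{C^-,\chi^-}\xrightarrow{\ \alpha\ }Y_{C,\chi}\longrightarrow (Y_{X_d})_{C,\chi}\longrightarrow0.
\end{equation}
If $L\subset Y$ is an $X_d$-stable $A$-submodule, then $\alpha$ carries the image of $L$ in $(Y^-)_{C^-,\chi^-}$ into the image of $L$ in $Y_{C,\chi}$.
\end{lemma}

\begin{proof}
We compute $Y(X_d)_{C,\chi}$ using \eqref{BZiso}. Near a point $y\notin\Omega_C$, some operator $x-\chi(x)$ with $x\in C\cap X_d$ acts by a unit. So the $(C\cap X_d,\chi)$-coinvariants are obtained by restricting functions to $\Omega_C$. By transitivity, they form the module $\ind_{C'}^C(Y^-\otimes\psi)$. Now \eqref{frob} gives
\begin{equation}\label{openpiece}
Y(X_d)_{C,\chi}\simeq(Y^-)_{C^-,\chi^-},
\end{equation}
and \eqref{step} follows from the right exactness of coinvariants.

Let $v\in L$, with image $\bar v\in Y^-$. Choose $x\in X_d$ with $\psi(x)\neq1$. The vector $(\psi(x)-1)^{-1}(xv-v)$ lies in $L\cap Y(X_d)$, and corresponds under \eqref{BZiso} to a function $f$ with $f(1)=\bar v$. Let $K\subset\ker\chi$ be an open pro-$p$ subgroup of $C$ which fixes $f$. Choose a compact open set $\Omega$ of row vectors with $\Omega\cap\Omega_C=y(K)$. By Fourier inversion, $1_\Omega f$ is an $\OO$-linear combination of $X_d$-translates of $f$, so it lies in $L$. Its restriction to $C$ is $K$-invariant, is supported on $C'K$, and has the value $\bar v$ at $1$. Hence \eqref{openpiece} sends $1_\Omega f$ to a unit multiple of the class of $\bar v$. This proves the last assertion.
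\end{proof}

\subsection{Some subgroups}\label{subgroups}
For each pair $(H,\chi)$ in Theorem \ref{thmA}, we construct an integer $d_0\geq 1$ and pairs $(C_d,\chi_d)$, for $d_0\leq d\leq m$, with the following properties:
\begin{enumerate}
\item[(a)] $C_m=H\cap P_m$, and $\chi_m$ is the restriction of $\chi$;
\item[(b)] for $d>d_0$, the pair $(C_d,\chi_d)$ is transitive and $(C_{d-1},\chi_{d-1})=(C_d^-,\chi_d^-)$;
\item[(c)] $C_{d_0}$ contains $X_{d_0}$, and $\chi_{d_0}$ is trivial on $X_{d_0}$.
\end{enumerate}

\subsubsection{The Shalika subgroup}\label{shalikachain}
Here $d_0=1$. Let $X_d^{\rm odd}\subset X_d$ consist of the columns supported in the odd rows. Put
\[
C_{2r}=S_{2r}\cap P_{2r}=\{s(a,x):a\in P_r\},\qquad C_{2r-1}=S_{2r-2}X_{2r-1}^{\rm odd}.
\]
In both cases $C_d\cap X_d=X_d^{\rm odd}$. We check (b) by descending induction. At the same time we check that $\chi_{2r}$ is the restriction of some $\Theta_{\eta'}$, and that $\chi_{2r-1}$ is some $\Theta_{\eta'}$ on $S_{2r-2}$ and is trivial on $X_{2r-1}^{\rm odd}$. The character $\delta$ is a function of $\det a$, so it only changes $\eta'$.

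Let $d=2r$. Then $\chi_d=\psi$ on $X_d^{\rm odd}$, and $\Omega_{C_d}$ consists of the vectors $(0,*,0,*,\dots,0,*,1)$. As
\[
y(s(a,x))=(0,x_{r1},0,x_{r2},\dots,0,x_{r,r-1},1),
\]
the pair is transitive. The group $C_d'$ consists of the $s(a,x)$ with
\[
a=\begin{pmatrix}a'&u\\0&1\end{pmatrix},\qquad x=\begin{pmatrix}x'&v\\0&t\end{pmatrix}.
\]
Its image in $P_{2r-1}$ is $C_{2r-1}$, the entries of $u$ filling $X_{2r-1}^{\rm odd}$. On such an element, $\psi$ takes the value $\psi(t)$, while $\operatorname{tr}(a^{-1}x)=\operatorname{tr}(a'^{-1}x')+t$. So $\chi_d^-$ has the stated form.

Let $d=2r-1\geq3$. Both $\chi_d$ and $\psi$ are trivial on $X_d^{\rm odd}$, and $\Omega_{C_d}$ consists of the non-zero vectors $(0,*,\dots,0,*)$. For $s(a,x)\in S_{2r-2}$ we have
\[
y(s(a,x))=(0,a_{r-1,1},\dots,0,a_{r-1,r-1}).
\]
So the pair is transitive, $C_d'=C_{2r-2}X_d^{\rm odd}$, and $\chi_d^-$ again has the stated form. Finally, (c) holds because $X_1$ is trivial.

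\subsubsection{Maximal Levi subgroups}\label{levichain}
Let $H=GL(E^+)\times GL(E^-)$, where $F^m=E^+\oplus E^-$. Put $m^\pm=\dim E^\pm\geq1$; either may be the larger. Give the indices $m,m-1,m-2,\dots$ the signs $+,-,+,\dots$, using each sign $\pm$ at most $m^\pm$ times. Once one sign is exhausted, give all remaining indices the other sign. After conjugating $H$, we may assume that $E^\pm$ is spanned by the $e_d$ of sign $\pm$. The signs alternate on $[d_0,m]$ and are constant on $[1,d_0]$, where
\begin{equation}\label{dzero}
d_0=\begin{cases}m^+-m^-&\text{if }m^+>m^-,\\ m^--m^++1&\text{if }m^+\leq m^-.\end{cases}
\end{equation}

Put $C_d=H\cap P_d$. The character $\chi$ is trivial on unipotent elements, and the same will hold for every $\chi_d$. Let $d>d_0$. The group $C_d\cap X_d$ consists of the columns supported on the indices with the sign of $d$. Since $d-1$ has the opposite sign, $\psi$ is trivial on $C_d'$, and $\Omega_{C_d}$ consists of the non-zero rows supported on the indices with the sign of $d-1$. This is one orbit of $H\cap G_{d-1}$, and $C_d^-=C_{d-1}$. Thus (b) holds. Property (c) holds because $C_{d_0}=P_{d_0}$.

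\subsection{Periods for the mirabolic subgroup}

\begin{proposition}\label{span}
Let $(H,\chi)$ and $d_0$ be as in Section \ref{subgroups}, and let $Y$ be an $A[P_m]$-module.
\begin{enumerate}
\item For $d_0\leq d\leq m$, let $L_d\subset Y$ be an $A$-submodule which is stable under $X_{d+1},\dots,X_m$ and maps onto $D_d(Y)$. Then the images of the $L_d$ span $Y_{H\cap P_m,\chi}$. If $H=S_{2n}$, the odd $d$ suffice.
\item The module $(Y^\bo)_{H\cap P_m,\chi}$ is a quotient of $Y_{U_m,\psi}$ if $d_0=1$, and is zero if $d_0>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T_d=(Y_d)_{C_d,\chi_d}$. By (c), $T_{d_0}$ is a quotient of $D_{d_0}(Y)$. For $d>d_0$, Lemma \ref{onestep} gives an exact sequence
\[
T_{d-1}\xrightarrow{\ \alpha\ }T_d\longrightarrow D_d(Y)_{C_d,\chi_d}\longrightarrow0 .
\]
Statement (2) follows by applying this to $Y^\bo$.

For (1), we show by induction that $T_d$ is spanned by the images of $L_{d_0},\dots,L_d$. This is clear for $d=d_0$. Let $d>d_0$. For $c<d$, the image of $L_c$ in $Y_d$ is $X_d$-stable. By the induction hypothesis and the last part of Lemma \ref{onestep}, the span of the images of these $L_c$ in $T_d$ contains $\alpha(T_{d-1})$. The cokernel of $\alpha$ is covered by $L_d$, which completes the induction. If $H=S_{2n}$ and $d$ is even, this cokernel is zero, because $X_d$ acts trivially on $D_d(Y)$ and $\chi_d=\psi$ is non-trivial on $C_d\cap X_d$.
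\end{proof}

\section{Structure of period modules}\label{structure}
In Sections \ref{kirillov} and \ref{surjectivity} we construct submodules $L_d$ to which Proposition \ref{span} applies. This gives generators of the period module in Section \ref{generators}. The relations among these generators, for the universal family, are found in Section \ref{universal}.

\subsection{Submodules attached to vectors}\label{kirillov}
For a proper non-zero subspace $E\subset F^m$, let $N_E$ be the unipotent radical of its stabilizer. For an $A[G_m]$-module $V$ and a non-zero $e\in F^m$, put
\[
V[e]=\bigcap_{e\in E\subsetneq F^m}V(N_E).
\]
For $m=1$ this means $V[e]=V$. Every $G_m$-map $V\to V'$ sends $V[e]$ into $V'[e]$. In particular, $V[e]$ is stable under $A$ and $Z_m$. Moreover $gV[e]=V[ge]$ for $g\in G_m$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item The module $V[e_1]$ is the bottom piece of the $P_m$-module $V\circ\theta$, and $V[e_1]_{U_m,\psi}=V_{U_m,\psi}$. A $Q_m$-submodule of $V[e_1]$ is determined by its image in $V_{U_m,\psi}$.
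\item If $V$ has no non-zero degenerate quotient, then $V=\sum_{e\in\mathcal{D}}V[e]$ for every dense subset $\mathcal{D}$ of $F^m\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By exactness, $V[e_1]$ is the largest $Q_m$-submodule of $V$ whose $N_E$-coinvariants vanish for all $E\ni e_1$. These groups $N_E$ are the $Q_m$-conjugates of the groups $\theta(N_j)$. So the first two assertions follow from Section \ref{derivatives}, applied to $V\circ\theta$ and $\psi^{-1}$. If two $Q_m$-submodules $L,L'$ of $V[e_1]$ have the same image in $V_{U_m,\psi}$, then all derivatives of $(L+L')/L$ and of $(L+L')/L'$ vanish. Hence $L=L'$.

The sum of all the $V[e]$ is $G_m$-stable, and by (1) the quotient of $V$ by this sum is degenerate. So the sum is $V$. If $v\in V[e]$ is fixed by an open subgroup $K$, then $v\in V[e']$ for all $e'$ in the open set $Ke$, which meets $\mathcal{D}$. This proves (2).
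\end{proof}

\begin{lemma}\label{saturation}
Let $Y$ be a $\W$-generated $\OO[G_i]$-module. Let $I\subset Y[e_1]$ be a submodule which is stable under $Q_i$ and $Z_i$, and which generates $Y$ under $G_i$. Then $I$ maps onto $Y_{U_i,\psi}$.
\end{lemma}

\begin{proof}
As $I$ is $Z_i$-stable, we may assume that $Y$ lies in a single block $\ee$. By Theorem \ref{Helm}, $(\ee\W_i)_{U_i,\psi}$ has a generator $\omega$ over $Z_i$. Since $Y$ is $\W$-generated, every element of $Y_{U_i,\psi}$ is a finite sum $\sum f_t(z_t\omega)$ with $f_t\in\Hom_{G_i}(\ee\W_i,Y)$ and $z_t\in Z_i$. It is therefore of the form $f(\omega)$, with $f=\sum z_tf_t$.

Let $I'$ be the image of $I$ in $Y_{U_i,\psi}$, and let $Y'$ be the sum of the images of those $f$ for which $f(\omega)\in I'$. As $I'$ is $Z_i$-stable, $Y'_{U_i,\psi}=I'$. Lemma \ref{basic}(1) now shows that the submodules $Y'[e_1]$ and $I$ of $Y[e_1]$ are equal. Thus the $G_i$-module $Y'$ contains $I$. It follows that $Y'=Y$, and $I'=Y_{U_i,\psi}$.
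\end{proof}

\subsection{Surjectivity onto derivatives}\label{surjectivity}

\subsubsection{}
We first record two properties of the Jacquet modules of the universal family.

\begin{lemma}\label{jacquet}
Let $m=j+i$ with $i,j\geq1$. Let $Y=(\W_m^J)_{N_j}$, with the normalized action of $G_j\times G_i$.
\begin{enumerate}
\item As a $G_i$-module, $Y$ is $\W$-generated.
\item An $\OO$-submodule of $Y$ which is stable under $Z_m$ and $Z_j$ is stable under $Z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
One has $(\W_m)_{N_j}\simeq\W_j\otimes_\OO\W_i$. This is due to Bushnell and Henniart \cite{BH}, and the argument works over $\OO$. Namely, filter $\W_m$ by the double cosets $U_mw'(G_j\times G_i)N_j$, where $w'$ is a permutation. For every double coset except the open one, $w'N_jw'^{-1}$ contains a simple root subgroup of $U_m$, so the corresponding piece has no $N_j$-coinvariants. The open double coset contributes a twist of $\W_j\otimes\W_i$ by a character, and such a twist is isomorphic to $\W_j\otimes\W_i$. As $Y$ is a direct summand of this module, (1) follows.

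The module $Y$ is torsion free, so identities between operators on $Y$ can be checked on $Y\otimes\K$. There, by \cite{BD}, an element $z$ of the centre for $G_m$ acts as the element $(\phi',\phi'')\mapsto z(\phi'\oplus\phi'')$ of the Bernstein centre of $G_j\times G_i$. It follows that $Z_j$ and $Z_i$ act on $Y$ through $Z_j^J$ and $Z_i^J$, and that
\[
c_\gamma^{(m)}(T)=c_\gamma^{(j)}(T)\,c_\gamma^{(i)}(T)\qquad\text{on }Y,
\]
where the superscript indicates the group. Since $c_\gamma^{(j)}(T)$ has constant term $1$, it is invertible in $Z_j^J[[T]]$. So each coefficient of $c_\gamma^{(i)}(T)$ acts by an element of the algebra of operators generated by $Z_m$ and $Z_j$. These coefficients generate $Z_i^J$, by Theorem \ref{LLIF}(2).
\end{proof}

\subsubsection{}
We can now prove the statement on which the main theorems rest.

\begin{proposition}\label{key}
Let $V$ be a $\W$-generated $A[G_m]$-module. For $1\leq d\leq m$, the natural map $V[e_d]\to D_d(V)$ is onto.
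\end{proposition}

\begin{proof}
The assertion passes to sums of homomorphic images, so we may assume that $V=\W_m^J$. The case $d=1$ is Lemma \ref{basic}(1). Let $d>1$, and put
\[
j=d-1,\qquad i=m-j,\qquad E=\langle e_1,\dots,e_j\rangle,\qquad Y=V_{N_E}.
\]
The factor $G_i$ of the Levi subgroup acts on $\langle e_d,\dots,e_m\rangle$, whose first basis vector is $e_d$. We have $D_d(V)=Y_{U_i,\psi}$. Let $I$ be the image of $V[e_d]$ in $Y$. It suffices to verify the hypotheses of Lemma \ref{saturation} for $I\subset Y$. By Lemma \ref{jacquet}(1), $Y$ is $\W$-generated.

First, let $E'$ be a proper subspace of $\langle e_d,\dots,e_m\rangle$ containing $e_d$, and let $N_{E'}\subset G_i$ be the corresponding unipotent radical. Then $V[e_d]\subset V(N_{E+E'})$ and $N_{E+E'}\subset N_EN_{E'}$. Hence $I\subset Y(N_{E'})$. This shows that $I\subset Y[e_d]$.

Next, $G_j\times Q_i$ fixes $e_d$, and so it preserves $I$. Being a $G_j$-submodule, $I$ is stable under $Z_j$. It is also stable under $Z_m$. By Lemma \ref{jacquet}(2), it is stable under $Z_i$.

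Finally, the orbit of $e_d$ under $(G_j\times G_i)N_E$ is the dense set $F^m\setminus E$. By Lemma \ref{basic}(2), $V[e_d]$ generates $V$ under this group. As $N_E$ acts trivially on $Y$ and $G_j$ preserves $I$, the module $I$ generates $Y$ under $G_i$.
\end{proof}

\subsection{Generators of the period module}\label{generators}
For a co-Whittaker module we have $V_{U_m,\psi}\simeq A$. So Theorem \ref{thmA} is a special case of the following.

\begin{theorem}\label{general}
Let $V$ be a $\W$-generated $A[G_m]$-module.
\begin{enumerate}
\item If $m=2n$, then $V_{S_{2n},\Theta_\eta}$ is the image of $V[e_1]$, and is a quotient of $V_{U_m,\psi}$.
\item Let $H=GL(E^+)\times GL(E^-)$, let $\chi:H\to A^\times$ be a smooth character, and let $e^\pm\in E^\pm$ be non-zero. Then $V_{H,\chi}$ is the sum of the images of $V[e^+]$ and $V[e^-]$. The image of $V[e^\pm]$ is a quotient of $V_{U_m,\psi}$, and is zero unless $\dim E^\pm-\dim E^\mp\in\{0,1\}$.
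\end{enumerate}
\end{theorem}

\begin{proof}
Put $H$ in the position of Section \ref{subgroups}. The groups $X_{d+1},\dots,X_m$ fix $e_d$, and hence preserve $V[e_d]$. By Propositions \ref{key} and \ref{span}(1), the images of the $V[e_d]$ span $V_{H,\chi}$, and in the Shalika case the odd $d$ suffice. As $V[he]=hV[e]$, the image of $V[e]$ in $V_{H,\chi}$ depends only on the $H$-orbit of $e$. The vectors $e_1,e_3,\dots,e_{2n-1}$ lie in one orbit of $S_{2n}$. In the Levi case, each $e_d$ lies in the orbit of $e^+$ or of $e^-$. This proves the spanning assertions.

The image of $V[e_1]$ in $V_{H,\chi}$ is a quotient of $V[e_1]_{H\cap Q_m,\chi}$. By Lemma \ref{basic}(1), the latter module is
\[
\bigl((V\circ\theta)^\bo\bigr)_{\theta(H)\cap P_m,\ \chi\circ\theta}.
\]
We apply Proposition \ref{span}(2) to it, with $\psi^{-1}$ in place of $\psi$, noting that $(V\circ\theta)_{U_m,\psi^{-1}}=V_{U_m,\psi}$. For $H=S_{2n}$ we have $\theta(H)=H$ and $d_0=1$, which gives (1). In the Levi case, conjugate $H$ so that $\theta(H)$ is in the position of \ref{levichain}. The index $m$ has the sign $+$ for $\theta(H)$, so $e_1\in E^+$. By \eqref{dzero}, $d_0=1$ exactly when $m^+-m^-\in\{0,1\}$. This gives the assertion for $e^+$, and the one for $e^-$ follows by exchanging the two signs.
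\end{proof}

\subsection{Structure in the universal case}\label{universal}
In this subsection, $(H,\chi)$ is one of the three pairs in Theorem \ref{thmB}, and $M=(\W_m^J)_{H,\chi}$. Let $\Pi$ be the set of irreducible generic $\K$-representations $\pi$ of $G_m$ such that $\phi_\pi$ is trivial on $J$ and $\pi_{H,\chi}\neq0$. For $m=2n$, Theorem \ref{complex} gives $\Pi=\Pi^J$.

\subsubsection{}
We first show that the periods of irreducible complex representations separate the elements of $M$.

\begin{lemma}\label{separation}
The module $M$ is $\OO$-torsion free. For every non-zero $\xi\in M\otimes\K$, there are $\pi\in\Pi$ and a $G_m$-map $\W_m^J\otimes\K\to\pi$ under which $\xi$ has non-zero image in $\pi_{H,\chi}$.
\end{lemma}

\begin{proof}
Let $\mathcal{S}=C_c^\infty(G_m,\OO)$. Its $(U_m,\psi^{-1})$-coinvariants for left translation form $\W_m$. Since $H$ is unimodular, its $(H,\chi)$-coinvariants for right translation form the module $X$ of locally constant functions with $f(gh)=\chi(h)f(g)$ and with compact support modulo $H$. Taking the two coinvariants in either order, we get
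\[
(\W_m)_{H,\chi}\simeq X_{U_m,\psi^{-1}}.
\]
The right side is torsion free because $X$ is, and $M$ is a direct summand of the left side.

Extend scalars to $\K=\mathbb{C}$. The character $\chi$ is unitary, so $X$ is a dense subspace, of countable dimension, in the unitary representation $L^2(G_m/H,\chi)$. Decompose this representation as a direct integral of irreducible ones. On $X$, the decomposition is given by $G_m$-maps defined at almost every point \cite{Be}. Hence $X$ embeds in a product of irreducible admissible representations. Since \eqref{bottom} is natural, $X_{U_m,\psi^{-1}}$ embeds in the product of their $(U_m,\psi^{-1})$-coinvariants. So there are an irreducible $\sigma$, a $G_m$-map $\beta:X\to\sigma$ and a $\psi^{-1}$-Whittaker functional $\mu$ on $\sigma$ such that $\mu\circ\beta$ is non-zero on $\xi$.

Put $\pi=\sigma^\vee$. The composite $\mathcal{S}\to X\to\sigma$ kills every $f$ with $\sigma(f)=0$. It therefore factors through the $G_m\times G_m$-equivariant surjection $\mathcal{S}\to\sigma\otimes\pi$, $f\mapsto\sigma(f)$. By Schur's lemma it is given there by $\mathrm{id}\otimes\lambda$ for a linear form $\lambda$ on $\pi$, and $\lambda$ is $(H,\chi)$-equivariant. On the other hand, $\mu\otimes\mathrm{id}$ induces a $G_m$-map $\W_m\otimes\K\to\pi$. Its composite with $\lambda$ is induced by $\mu\otimes\lambda$, as is $\mu\circ\beta$. So $\xi$ has non-zero image in $\pi_{H,\chi}$. In particular, the map is non-zero on $\W_m^J$. Hence $\pi$ is generic and $\phi_\pi$ is trivial on $J$, that is, $\pi\in\Pi$.
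\end{proof}

\begin{lemma}\label{density}
An element $z\in Z_m^J$ vanishes at $\phi_\pi$ for all $\pi\in\Pi$ if and only if its image in $B^J$ is zero.
\end{lemma}

\begin{proof}
By Theorem \ref{complex}, each $\phi_\pi$ is a $\K$-point of $B^J$. This gives one implication. Conversely, suppose that $z$ vanishes at all the $\phi_\pi$. By Theorem \ref{LLIF}(1), it is enough to show that the image of $z$ in $B^J$ vanishes at every $\K$-point $\phi$. Write
\begin{equation}\label{shape}
\phi=\sigma_1\oplus\dots\oplus\sigma_s\oplus\bigoplus_{j=1}^r(\rho_j\oplus\rho_j^\vee),
\end{equation}
with all summands irreducible and the $\sigma_i$ symplectic. Twisting the $\rho_j$ by unramified characters gives a family $\phi_t$ of $\K$-points of $B^J$, depending algebraically on $t\in(\K^\times)^r$. Two self-dual representations cannot differ by the twist $|\cdot|$, as their determinants show. So for $t$ in a dense open set, no constituent of $\phi_t\oplus1$ is the twist of another by $|\cdot|$. For such $t$, the representation induced from the corresponding supercuspidal representations is irreducible and generic \cite{BZ2}. Its Langlands parameter is $\phi_t$ if $m=2n$, and $\phi_t\oplus1$ if $m=2n+1$. By Theorem \ref{complex}, it belongs to $\Pi$. Thus $z$ vanishes at $\phi_t$ for a dense set of $t$, and therefore at $\phi$.
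\end{proof}

\subsubsection{}
We now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{Helm}, every $\pi\in\Pi$ is a quotient of $\W_m^J\otimes\K$. Any non-zero $G_m$-map $f:\W_m^J\otimes\K\to\pi$ induces a surjection $f_*:M\otimes\K\to\pi_{H,\chi}$, and $f_*(z\xi)=z(\phi_\pi)f_*(\xi)$ for $z\in Z_m^J$.

Suppose that $H$ is $S_{2n}$ or $G_{n+1}\times G_n$. By Theorem \ref{general}, $M=Z_m^J\xi_0$ for some $\xi_0$. Then $f_*(\xi_0)\neq0$ for every $f$ as above. By Lemma \ref{separation}, $z\xi_0=0$ if and only if $z(\phi_\pi)=0$ for all $\pi\in\Pi$. Lemma \ref{density} now gives $M\simeq B^J$.

Suppose that $H=G_n\times G_n$, and let $\tau$ exchange $E^+$ and $E^-$. It normalizes $H$, so it acts on $M$, and it carries the image of $\W_m^J[e^+]$ onto that of $\W_m^J[e^-]$. By Theorem \ref{general}, $M=Z_m^J\xi_0+Z_m^J\tau\xi_0$ for some $\xi_0$. By Theorem \ref{complex}(3),
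\[
f_*(z\xi_0+z'\tau\xi_0)=\bigl(z(\phi_\pi)+\varepsilon(\pi)z'(\phi_\pi)\bigr)f_*(\xi_0).
\]
So again $f_*(\xi_0)\neq0$. By Lemma \ref{separation}, $z\xi_0+z'\tau\xi_0=0$ if and only if the function $z+\varepsilon z'$ is zero on $\Pi^J$. By Lemma \ref{density}, the functions on $\Pi^J$ defined by $Z_m^J$ form the ring $B^J$. Hence $M\simeq B^J[\varepsilon]$.
\end{proof}

\subsubsection{}\label{geometric}
Lemma \ref{separation} concerns $M\otimes\K$. So the same proof shows that $B^J[\varepsilon]\otimes_\OO\K$ embeds in the ring of functions on $\Pi^J$.

\section{Some special cases and applications}\label{applications}
In this section we specialize the period modules to points of characteristic $\ell$ and to reduced families. We end with an example of multiplicity two.

\subsection{Periods modulo $\ell$}

\subsubsection{}\label{lifting}
We use a standard lifting argument. Let $R$ be a finitely generated flat $\OO$-algebra, $h\in R$ a non-zero-divisor, and $\phi$ a $k$-point of $R$. Then $\phi$ lifts to a $\K$-point at which $h$ does not vanish. Indeed, $\ell h$ is a non-zero-divisor in the completed local ring $\widehat R$ at $\phi$. So there is a prime $\mathfrak{p}$ of $\widehat R$ with $\ell h\notin\mathfrak{p}$ and $\dim\widehat R/\mathfrak{p}=1$. The domain $\widehat R/\mathfrak{p}$ is finite over $\OO$, and an $\OO$-embedding of it in $\K$ gives the required point.

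\begin{proof}[Proof of Theorem \ref{thmC}]
The period module of a fibre is the corresponding fibre of $M$. The fibre of $B^J$ at $\phi$ is $k$ if $\phi$ is a point of $B^J$, and is zero otherwise. By \ref{points}, the first case occurs exactly when $\phi$ is symplectic. The same holds for the fibre over $Z_{2n+1}^J$ at $\phi\oplus1$. The ring $B^J[\varepsilon]$ is a finitely generated faithful $B^J$-module, so it has the same support as $B^J$. This proves (1).

Let $\ell$ be odd, and let $\Pi^\pm\subset\Pi^J$ be the subset on which $\varepsilon=\pm1$. The idempotents $(1\pm\varepsilon)/2$ give
\[
B^J[\varepsilon]=B^+\times B^-,
\]
where $B^\pm$ is the ring of restrictions to $\Pi^\pm$ of the elements of $B^J$. These rings are reduced and $\OO$-flat quotients of $B^J$. It remains to show that $\phi$ is a point of $B^\pm$ if and only if it is lifted by $\phi_\pi$ for some $\pi\in\Pi^\pm$. The condition is clearly sufficient.

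For the converse, write the Langlands parameters of the members of $\Pi^J$ in the form \eqref{shape}, now with irreducible representations of $W_F\times SL_2$. There are finitely many possibilities for the $\sigma_i$, and for the $\rho_j$ up to unramified twist. Genericity is a Zariski open condition on the twists. The root number equals $\prod_i\varepsilon(\sigma_i)\prod_j\det\rho_j(-1)$, so it does not depend on the twists. Therefore $\Sigma^\pm=\{\phi_\pi:\pi\in\Pi^\pm\}$ is a constructible set of $\K$-points of $B^\pm$. By \ref{geometric}, it is dense in $\Spec(B^\pm\otimes\K)$, and so it contains a dense open set. Hence there is a non-zero-divisor $h\in B^\pm$ such that every $\K$-point with $h\neq0$ belongs to $\Sigma^\pm$. Now apply \ref{lifting}.
\end{proof}

\subsection{Supercuspidal representations}

\begin{proof}[Proof of Corollary \ref{corD}]
Choose $J$ on which $\phi_\pi$ is trivial. Every irreducible subquotient of $\W(\phi_\pi)$ has the same supercuspidal support as $\pi$, and so is isomorphic to the generic representation $\pi$. The kernel of $\W(\phi_\pi)\to\pi$ is degenerate, and hence is zero. By Theorem \ref{thmC}(1), conditions (1), (2) and (3) are equivalent.

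If (4) holds, the parameter of the lift is a $\K$-point of $B^J$ which lifts $\phi_\pi$, and (3) follows. If (3) holds, then by \ref{lifting} the point $\phi_\pi$ of $B^J$ has a symplectic lift $\tilde\phi$. It is irreducible, because $\phi_\pi$ is. The corresponding supercuspidal representation has trivial central character, so it is integral, and it reduces to $\pi$ by \cite{Vi}. It has a Shalika period by Theorem \ref{complex}(1).
\end{proof}

\subsection{Interpolation of periods}

\begin{proof}[Proof of Corollary \ref{corE}]
By Theorem \ref{thmA}, $V_{H,\chi}\simeq A/\mathfrak{a}$ for an ideal $\mathfrak{a}$. The fibre of $V$ at a prime $\mathfrak{p}$ has a non-zero period if and only if $\mathfrak{p}\supset\mathfrak{a}$. These primes are dense and $A$ is reduced, so $\mathfrak{a}=0$. The map $V\to V_{H,\chi}\simeq A$ has the stated properties, since coinvariants commute with base change.
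\end{proof}

\subsection{An example of multiplicity two}\label{example}
Let $\ell$ be odd, and let $\phi$ be the reduction of $|\cdot|^{1/2}\oplus|\cdot|^{-1/2}\oplus1^{\oplus(2n-2)}$. It is lifted by the semisimple parameter of $\mathrm{St}_2\times1\times\dots\times1\in\Pi^J$, whose root number is $-1$. It is also lifted by the parameter of
\[
\nu|\cdot|^{1/2}\times\nu^{-1}|\cdot|^{-1/2}\times1\times\dots\times1,
\]
where $\nu$ is an integral unramified character with trivial reduction. For all but finitely many such $\nu$, this representation is irreducible and belongs to $\Pi^J$, with root number $+1$. By Theorem \ref{thmC}, $\Hom_{G_n\times G_n}(\W(\phi),k)$ has dimension two. So the bound in Theorem \ref{thmA}(2) is attained for every $n$. For $n=1$ and $q\equiv1\pmod\ell$, it is attained by an irreducible representation, namely the Steinberg representation \cite{SV}.

\end{document}
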